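# Partonic structure of the longitudinal photon beyond two loops

Claude

*Autonomous unpublished manuscript*

Quark and gluon distributions of the longitudinal virtual photon are related, to all orders of massless QCD, to those of the transverse one. The relation holds for every even moment, and its kernel is found in closed form. It determines the longitudinal distributions at any loop order from splitting functions, coefficient functions and photon matrix elements with fewer loops. We use it to fix the three-loop (NNLO) distributions in terms of published quantities, and we evaluate the momenta carried by quarks and gluons explicitly at this order.

## 1. Introduction

A virtual photon can play two roles in a hard collision. As a *probe* it is described by the coefficient functions of deep inelastic scattering, and as a *target* by parton distribution functions (PDF). These are calculated from different diagrams, but both come from one correlator, that of two electromagnetic currents and a twist-two operator. We shall show that the way a photon probe distinguishes its polarizations therefore dictates how its own PDF depend on them. This gives access to the longitudinal photon $\gamma_L^*$, whose importance for jet production was stressed by Chýla and Taševský [1].

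## 2. PDF of the virtual photon

We work to first order in $\alpha$, with massless quarks and photon virtuality $P^2\gg\Lambda^2$, in the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions. Renormalized quantities keep their dependence on $\epsilon$. A superscript $(n)$ denotes the coefficient of $a^n$, where $a=\alpha_s/2\pi$, and $\bar x=1-x$.

Let $T$ and $L$ be the moments $\int_0^1{\rm d}x\,x^{N-1}$, for even $N\ge2$, of the PDF of $\gamma_T^*$ and $\gamma_L^*$. These moments determine the PDF. In the singlet channel $T$ and $L$ are columns $(\Sigma,G)$ in units of $(3\alpha/\pi)\sum e_q^2$. In the nonsinglet channel they stand for $u+\bar u-d-\bar d$ in units of $(3\alpha/\pi)(e_u^2-e_d^2)$.

Take the twist-two operator $O$ of spin $N$, contracted with a null vector $n$. For photon momentum $p$, with $p^2=P^2$, and polarization $\xi\perp p$,

$$\int{\rm d}^dx_1{\rm d}^dx_3\,e^{ipx_1}\langle \xi\!\cdot\!J(x_1)\,\xi\!\cdot\!J(0)\,O(x_3)\rangle\propto(p\cdot n)^N\,[\,T\,{\cal T}+L\,{\cal L}\,],\tag{1}$$

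where ${\cal L}=P^2(\xi\cdot n)^2/(p\cdot n)^2$ and ${\cal T}=\xi^2+{\cal L}$. The dependence on the factorization scale $M$ is given by

$$\frac{{\rm d}T}{{\rm d}\ln M^2}=k+(\epsilon-\gamma)T\equiv K,\qquad \frac{{\rm d}L}{{\rm d}\ln M^2}=(\epsilon-\gamma)L.\tag{2}$$

Here $k$ and $-\gamma$ are the moments of the photon–parton and parton–parton splitting functions. The coupling obeys ${\rm d}a/{\rm d}\ln M^2=-a[\epsilon+b(a)]$, with $b=b_0a+\dots$ and $b_0=11/2-n_f/3$.

Since the evolution is known, the task is to find the PDF at $M=P$, where all explicit expressions below are taken. At one loop, in $x$ space,

$$\big(K_q^{(0)},\,L_q^{(0)}\big)=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)(x\bar x)^{-\epsilon}\,\big(1-\epsilon-2x\bar x,\ 4x\bar x\big).\tag{3}$$

The following is known beyond this.

- Ref. [1] used the QED formula for $\gamma_L^*$ with an adjustable mass. Leading logarithms of QCD were added in [2].
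- The spin average $T-L/2$ was analyzed with one-loop matrix elements in [3] and with two-loop ones in [4].
- The two-loop $T$ and $L$ can be extracted separately from off-shell gluon matrix elements [5], which are available through $O(\epsilon)$ [6].
- The sum $\Sigma+G$ at $N=2$ is fixed to all orders by the vacuum polarization [7].

Apart from this sum, we know of no three-loop result for these PDF.

## 3. Is $\gamma_L^*$ independent of $\gamma_T^*$?

Let $C_L$ and $C_T=C_2-C_L$ be the moments of the usual coefficient functions, and define $\rho$ by $C_L=C_T\,\rho$. In the singlet channel $C_{T,L}$ are rows, and $\rho$ is the unique solution that is a linear combination of $1$ and $\gamma$. It exists because $C_T=(1,0)+O(a)$ and $\gamma^{(1)}_{qG}\ne0$. Introduce the commuting quantities

$$r=\frac{N+1-2\epsilon+\gamma}{N+\gamma}\,\rho,\qquad s=N-\epsilon+2\gamma,$$

and the polynomial $W(s)=s^2+(1-2\epsilon)s+(1-\epsilon)(2-\epsilon)$. Our main result is that, *for every even $N$ and to all orders in $a$,*

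$$L=R\,K+[\epsilon+b(a)]\,X,\tag{4}$$

$$R=\frac1{1-\epsilon-\gamma}\;\frac{4(1-\epsilon)s+r\,W(-s)}{W(s)+2sr},\tag{5}$$

*where $X$ is a power series in $a$ and $\epsilon$ that vanishes at $a=0$.*

Through (4), the matrix elements of orders up to $a^{n-1}$ determine $X$ to the same order. At $\epsilon=0$ the term $b(a)X$ is then known to order $a^n$. So is $K=k-\gamma T$, given the splitting functions. Thus $L^{(n)}$ requires no finite photon matrix element of its own order.

Eq. (4) has the form of the generalized Crewther relation [8]. The strategy of exploiting a conformal point of QCD comes from work on off-forward Compton scattering [9]. We now derive (4) and (5).

**The critical point:** For $\epsilon=-b(a)$, correlators of gauge invariant operators at separated points are conformally covariant to all orders [10]. We may take $n_f$ large and generic, because each coefficient in (4) is rational in $n_f$.

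The singlet eigenvalues of $\gamma$ are distinct, since $\gamma^{(1)}_{qG}\gamma^{(1)}_{Gq}>0$. We diagonalize $\gamma$ and treat it, and $\rho$, as numbers. Each eigenoperator can be completed by total derivatives, which affect neither (1) nor $C_{T,L}$, to a primary operator $O$ of dimension

$$\Delta=d-2+N+2\gamma=d/2+s .$$

Eq. (2) gives $T=k/(\gamma-\epsilon)+\hat T$ and $K=(\epsilon-\gamma)\hat T$, where $\hat T$ and $L$ scale as $(P^2)^{\gamma-\epsilon}$. The constant in $T$ is a contact term of the two currents.

Contact terms of $O$ with one current are two-point functions of the other current with a local operator. They vanish unless that operator is a conserved current or its derivative, so they scale as $(P^2)^{-\epsilon}$ and cannot occur if $\gamma\neq0$. Hence $\hat T$ and $L$ are integrals of the correlator at separated points, with power singularities defined by analytic continuation. The only operator with $\gamma=0$ is the energy–momentum tensor, which we treat in the last step.

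**Two limits of one correlator:** Apply either of two operations to $\langle J(x_1)J(0)O(x_3)\rangle$, followed by the Fourier transformation in $x_1$.

(i) Integration over $x_3$ gives $\hat T{\cal T}+L{\cal L}$.

(ii) The limit $x_3\to\infty$ gives a multiple of $C_T{\cal T}+C_L{\cal L}$. Indeed, different primaries are orthogonal, so this limit selects the term with $O$ in the operator product of the currents.¹ It replaces $O$ by the $N$-th power of a null vector, exactly as a massless parton state does.

The second limit determines the whole correlator, because a conformal transformation moves any $x_3$ to infinity. There are thus at most two independent correlators, in agreement with [11]. The map from (ii) to (i) is a shadow transformation [12], and it suffices to evaluate it on a basis.

**A basis:** We use vertices of the kind employed in holographic models [13]. They serve only to construct covariant functions, and no duality is assumed. On the half space with metric $({\rm d}z^2+{\rm d}x^2)/z^2$, let $F$ solve the Maxwell equations with the photon field as boundary value. Put

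$$h^{A_1\dots A_N}=(z/y^2)^\Delta\,\ell^{A_1}\!\cdots\ell^{A_N},\qquad \ell=z\Big(n-\frac{2(y\cdot n)\,y}{y^2}\Big),$$

where $y=(z,x-x_3)$ and the products are flat. The functionals

$$V_1=\int\frac{{\rm d}z\,{\rm d}^dx}{z^{d+1}}\,h^{A_1\dots A_N}F_{A_1B}\nabla_{A_3}\!\cdots\nabla_{A_N}F_{A_2}{}^{B},$$

$$V_2=\frac12\int\frac{{\rm d}z\,{\rm d}^dx}{z^{d+1}}\,h^{A_1\dots A_N}F_{BC}\nabla_{A_1}\!\cdots\nabla_{A_N}F^{BC}$$

are gauge invariant and covariant under isometries. They therefore generate conserved conformal correlators.

Both operations turn $h$ into a multiple of $z^{\delta+N}n^{A_1}\cdots n^{A_N}$, with $\delta=d-\Delta$ in (i) and $\delta=\Delta$ in (ii). For (i) this follows from translation, Lorentz and scale invariance together with $n^2=0$. For (ii) it is read off from $h$. The multiples are common to $V_1$ and $V_2$ and will not be needed. All integrals converge for $d/2<\Delta<\min(d,4)$, and we continue from there.

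**Evaluation:** Set $P=1$, $w=p\cdot n$ and $\nu=1-\epsilon$. The Maxwell potential is $\xi f(z)e^{ipx}$, where in terms of Bessel functions

$$f=z^\nu{\rm K}_\nu(z),\qquad g=-f'=z^\nu{\rm K}_{\nu-1}(z).$$

Hence $F=(ipf-\hat zg)\wedge\xi$, and the field $\bar F$ of the second photon has $p\to-p$. The Christoffel symbols give $n\cdot\nabla=iw+\Omega/z$, where $\Omega$ acts on each index as

$$\Omega\,\omega=\hat z\,(n\cdot\omega)-n\,(\hat z\cdot\omega).$$

In $V_1$ the operator $\Omega$ drops out, since $n\cdot F$ and $n\cdot\bar F$ are orthogonal to $n$. For $V_2$ we rotate both factors of $F$, using $\Omega^3\omega=0$:

$$\tfrac12\bar F\cdot e^{t\Omega}F=\xi^2\big(f^2+g^2-2itwfg-\tfrac12t^2w^2f^2\big)+\tfrac12t^2(\xi\cdot n)^2(g^2-f^2).$$

Let $2j=\delta+N$. Up to the common factor $(iw)^Nz^{2j-d+1}$, the integrands are then

$$V_1:\quad-(f^2{\cal T}+g^2{\cal L}),$$

$$V_2:\quad[z^2(f^2+g^2)-2Nzfg]({\cal T}-{\cal L})+\tfrac12N(N-1)(f^2{\cal T}-g^2{\cal L}).$$

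We integrate with

$$\int_0^\infty{\rm d}z\,z^{\kappa-1}{\rm K}_\mu{\rm K}_{\mu'}=\frac{2^{\kappa-3}}{\Gamma(\kappa)}\prod_{\pm,\pm}\Gamma\Big(\frac{\kappa\pm\mu\pm\mu'}2\Big).$$

The integrals of $f^2$, $g^2$, $zfg$ and $z^2(f^2+g^2)$ stand in the ratio $u:v:uv:2juv$, where $u=j+\nu-1$ and $v=j-\nu$. With a common normalization,

$$-V_1=u{\cal T}+v{\cal L},\qquad 2V_2=u\,[c+2\delta]\,{\cal T}+v\,[c-2\delta(\delta-2)]\,{\cal L},$$

where $c=\delta(\delta-d)+N(d-3)$. For $\delta=\Delta$ these are linearly independent, because $uv\Delta(\Delta-1)\neq0$. So $V_1$ and $V_2$ form a basis.

The number $c$ is the same for $\delta=\Delta$ and $\delta=d-\Delta$. Consequently both limits of any correlator are proportional to

$$u\,[c_1+c_2\delta]\,{\cal T}+v\,[c_1-c_2\delta(\delta-2)]\,{\cal L},\tag{6}$$

with the *same* constants $c_1$ and $c_2$.

In (ii) we have $u=N+1-2\epsilon+\gamma$ and $v=N+\gamma$. Matching (6) to $C_L/C_T=\rho$ gives $c_1:c_2=\Delta(\Delta-2+r):(1-r)$. In (i) we have $u=1-\epsilon-\gamma$ and $v=\epsilon-\gamma$, so that

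$$(1-\epsilon-\gamma)\frac LK=\frac{\Delta(\Delta-2)-\delta(\delta-2)+r[\Delta+\delta(\delta-2)]}{\Delta(\Delta-2)+\delta+r(\Delta-\delta)}.$$

Inserting $\Delta=d/2+s$ and $\delta=d/2-s$ yields $L=RK$.

**The energy–momentum tensor:** Its insertion at zero momentum is a derivative with respect to a constant metric, $g^{\mu\nu}\to g^{\mu\nu}+t\,n^\mu n^\nu$. Acting on the vacuum polarization term $\Pi(p^2)[p^2\xi^2-(p\cdot\xi)^2]$, it gives the sum rules of [7]:

$$T_\Sigma+T_G=\Pi+P^2\Pi',\qquad L_\Sigma+L_G=-P^2\Pi'.\tag{7}$$

At the critical point $P^2\Pi'\propto(P^2)^{-\epsilon}$, so $L=K/(1-\epsilon)$. This agrees with (5), which equals $1/(1-\epsilon)$ for $N=2$, $\gamma=0$ and any $r$.

**Leaving the critical point:** The series $L-RK$ in $a$ and $\epsilon$ vanishes for $\epsilon=-b(a)$, and is therefore divisible by $\epsilon+b(a)$. At $a=0$,

$$R^{(0)}=\frac{4(N-\epsilon)}{(N+1-2\epsilon)(N+2-2\epsilon)-2(N-\epsilon)},$$

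which is the ratio of the moments of (3) for every $\epsilon$. Hence $X^{(0)}=0$, and the derivation is complete.

Two known results test the dependence of (5) on $r$ and $\gamma$ at $\epsilon=0$.

- Free scalar partons have $C_T=0$, so (5) gives $R=(N^2-N+2)/2N$. This is the ratio of the moments of their $L=(1-2x)^2$ and $K=2x\bar x$.
- In the leading high energy limit $N\to1$, with $\lambda=-\gamma$, one has $\rho=2\lambda(1-\lambda)/[(1+\lambda)(2-\lambda)]$ to all orders [14]. The same impact factors describe the target, so $L/\hat T=\lambda R$ should equal $\rho$. With $s=1-2\lambda$ and $r=2\lambda/(1+\lambda)$, eq. (5) gives exactly this.

¹ Flavour operators are taken in an orthogonal basis. From order $a^3$ on, $C_{T,L}$ depend on the quark charges and must be those of the flavour combination considered.

## 4. PDF of $\gamma_L^*$ in NLO QCD

In this section $\epsilon=0$ and $W=N^2+N+2$. Define $\varphi=4N/W$ and $\chi=(N^2-1)(N^2-4)/W^2$, and let a prime denote ${\rm d}/{\rm d}N$. Eq. (5) becomes

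$$(1-\gamma)R=\varphi(s)+\frac{r\chi(s)}{1+r\varphi(s)/2}.$$

The term $b(a)X$ starts at order $a^2$, so

$$L^{(1)}=\varphi\,[k^{(1)}-\gamma^{(1)}T^{(0)}]+R^{(1)}k^{(0)},\qquad R^{(1)}=(\varphi+2\varphi')\gamma^{(1)}+\chi r^{(1)}.\tag{8}$$

Write $S_i=\sum_{m=1}^Nm^{-i}$ and $\sigma=S_1-2(N^2+N-1)/[(N+1)(N+2)]$. The one-loop input is

$$k_q^{(0)}=\frac W{N(N+1)(N+2)},\qquad T_q^{(0)}=k_q^{(0)}\sigma+\frac{(N-1)(N-2)}{N^2(N+2)},$$

$$\gamma^{(1)}_{qq}=C_F\Big[2S_1-\frac32-\frac1{N(N+1)}\Big],\qquad\gamma^{(1)}_{Gq}=-\frac{C_FW}{N(N^2-1)}.$$

From $C^{(1)}_{L,q}=2C_F/(N+1)$ and $C^{(1)}_{L,G}=-\varphi\gamma^{(1)}_{qG}$ we get $r^{(1)}_{qq}=2C_F/N$ and $r^{(1)}_{Gq}=4C_F/[N(N-1)]$. The two-loop photon splitting functions are [15]

$$k_q^{(1)}=C_F\Big[\Big(S_1^2-S_2+\frac52\Big)k_q^{(0)}-\frac{2S_1}{N^2}+\frac{11N^4+26N^3+15N^2+8N+4}{2N^3(N+1)^3(N+2)}\Big],$$

$$k_G^{(1)}=-C_F\frac{2N^6+4N^5+N^4-10N^3-5N^2-4N-4}{(N-1)N^3(N+1)^3(N+2)}.$$

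With $L_q^{(0)}=4/[(N+1)(N+2)]$, eq. (8) gives

$$\frac{L_q^{(1)}}{L_q^{(0)}}=-\gamma^{(1)}_{qq}\sigma+C_F\Big[S_1^2-S_2+\frac52+\frac{N^4-2N^3-8N^2-N+2}{2N^2(N+1)^2}\Big],\tag{9}$$

$$\frac{L_G^{(1)}}{L_q^{(0)}}=-\gamma^{(1)}_{Gq}\sigma-C_F\frac{N^4+2N^3+6N^2+N-2}{(N-1)N^2(N+1)^2}.\tag{10}$$

Eq. (9) holds for both singlet and nonsinglet quarks.

These two-loop quantities are implicit in [5,6], and here they serve as a test. The separate terms of (8) have poles at the complex zeros of $W$, which the moments of two-loop diagrams do not have. In both (9) and (10) these poles cancel. At $N=2$ we find $L_q^{(1)}=\frac{13}{18}C_F$ and $L_G^{(1)}=-\frac29C_F$. The second value is confirmed diagrammatically in Section 6.

## 5. PDF of $\gamma_L^*$ in NNLO QCD

The next order of (4) gives the three-loop distributions in four dimensions:

$$L^{(2)}=\varphi\,[k^{(2)}-\gamma^{(1)}T^{(1)}-\gamma^{(2)}T^{(0)}]+R^{(1)}K^{(1)}+R^{(2)}k^{(0)}+b_0X^{(1)},\tag{11}$$

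where

$$R^{(2)}=(\varphi+2\varphi')\gamma^{(2)}+\chi r^{(2)}+(\varphi+2\varphi'+2\varphi'')(\gamma^{(1)})^2+(\chi+2\chi')\gamma^{(1)}r^{(1)}-\tfrac12\varphi\chi\,(r^{(1)})^2,$$

$$X^{(1)}=\frac{\partial}{\partial\epsilon}\Big[L^{(1)}-R^{(0)}K^{(1)}-R^{(1)}K^{(0)}\Big]_{\epsilon=0}.\tag{12}$$

All the input to (11) and (12) is published.

- The three-loop $k^{(2)}$ is given exactly for $N\le12$ in [16]. Results for all $x$ are presented, mainly as accurate parametrizations, in [17].
- The functions $\gamma$ and $C_{2,L}$ are needed to two loops, together with the $O(\epsilon)$ term of the one-loop $C_L$ [18].
- The bare $T^{(1)}$ and $L^{(1)}$ through $O(\epsilon)$ are, up to normalization, the $C_FT_Fn_f$ parts of the amplitudes $\hat A^{\rm phys}_{ig}$ and $\hat A^{\rm eom}_{ig}$ of [6], with external self-energies removed. The tensors multiplying those amplitudes are ${\cal T}$ and ${\cal L}$.

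Eqs. (9)–(12) supply the boundary condition for the NNLO evolution of all PDF of $\gamma_L^*$, with no free parameter.

## 6. Momenta of quarks and gluons

We now evaluate (11) for $N=2$. We calculate its two-loop input directly, which also tests (4). By (7), only the gluon operator is needed.

**Diagrams:** The operator replaces the gluon propagator of the two-loop vacuum polarization by $-[(q\cdot n)^2g_{\alpha\beta}+q^2n_\alpha n_\beta]/q^4$. Set $p^2=p\cdot n=1$ and ${\rm tr}\,1=1$, with the measure $e^{\epsilon\gamma_E}{\rm d}^dl/\pi^{d/2}$ per loop. Let $A_n$ and $A_g$ be the sums of the three diagrams, without this minus sign, contracted with $n^\mu n^\nu$ and $g^{\mu\nu}$. The bare matrix elements are

$$L_G^{(1)}=-\tfrac12C_FA_n,\qquad 2(1-\epsilon)T_G^{(1)}-L_G^{(1)}=-\tfrac12C_FA_g.$$

We abbreviate $e_i=i-\epsilon$, $d_i=i-2\epsilon$, $t_i=i-3\epsilon$ and

$$S=e^{2\epsilon\gamma_E}\frac{\Gamma(1+2\epsilon)\Gamma^3(1-\epsilon)}{\Gamma(1-3\epsilon)},\qquad\Theta=\frac S{d_1t_1t_2}.$$

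The denominators are $D_{1,\dots,5}=l^2,\,(l-p)^2,\,l'^2,\,(l'-p)^2,\,(l-l')^2$. We put $x=l\cdot n$, $y=l'\cdot n$, $\tau=x-y$ and $Y=y\bar y$. Integrals with one denominator absent follow by repeated use of

$$\int_l\frac{\phi(x)}{D_1^iD_2^j}=e^{\epsilon\gamma_E}\frac{\Gamma(i+j-d/2)}{\Gamma(i)\Gamma(j)}\int_0^1{\rm d}x\,\phi(x)\,x^{d/2-i-1}\bar x^{d/2-j-1}.$$

In this way the two self-energy diagrams contribute to $A_n$ and $A_g$, respectively,

$$-\frac{8d_1e_1(8-9\epsilon+4\epsilon^2-\epsilon^3)}{3\epsilon(1+\epsilon)d_3t_4}\,\Theta,\qquad-\frac{2d_1e_1^2(12-13\epsilon+6\epsilon^2-2\epsilon^3)}{3\epsilon^2(1+\epsilon)d_3}\,\Theta.$$

After using its symmetries and dropping scaleless terms, the vertex diagram is $\int\!\!\int B_{n,g}/(D_1D_2D_3D_4)$, with

$$B_n=\frac{4\tau^2Y+2\epsilon\tau^4-8D_1\tau^2\bar y(1-e_1\tau)}{D_5^2}+\frac{8Y^2-2\tau^2+(12+4\epsilon)\tau^2Y+(2+2\epsilon)\tau^4}{D_5},$$

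$$B_g=\frac{e_1\tau^2(8D_1+4\epsilon D_2D_3-2)}{D_5^2}+\frac{(2\epsilon^2-4e_1)\tau^2-4e_1Y+8D_1[e_1\tau^2+\bar y(e_1-\tau)]}{D_5}+4Y+2\epsilon\tau^2-2e_1.$$

**Integrals:** Let $I_i[\phi]=\int\!\!\int\phi/(D_1D_2D_3D_4D_5^i)$. For $\phi=\tau^mY^{m'}$ with even $m$, integration by parts [19] gives

$$(d-2-2i+m)\,I_i[\phi]=2I_i[\phi\,(D_5-D_3)/D_1],$$

$$I_1[\phi/D_1]=I_1\big[\big(2\epsilon-x\partial_x+D_1/D_2+(D_1-D_3)/D_5\big)\phi\big].$$

In terms of $I=I_1[1]=6\zeta_3+O(\epsilon)$, these yield

$$I_1[Y]=\frac{e_1I-\Theta}{2d_3},\qquad I_1[Y^2]=e_1\frac{3e_2t_4I-(31-17\epsilon)\Theta}{12d_3d_5t_4},$$

$$I_1[\tau^2]=\frac{(3-4\epsilon)\Theta-\epsilon I}{d_1d_3},\qquad I_1[\tau^2Y]=\frac{(35-71\epsilon+32\epsilon^2)\Theta-3\epsilon t_4I}{12d_1d_5t_4},$$

$$I_1[\tau^4]=\frac{(115-257\epsilon+152\epsilon^2-16\epsilon^3)\Theta-9\epsilon t_4I}{6d_1d_3d_5t_4},$$

$$I_2[\tau^2]=\frac{4e_2t_2\Theta}{(1+\epsilon)d_3}-\frac I{d_3},\qquad I_2[\tau^4]=\frac{d_1e_3\Theta}{(1+\epsilon)t_4}-2I_1[\tau^4],$$

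$$\epsilon I_2[\tau^2Y]=\frac{4e_1^2}{d_3}I_1[\tau^2Y]-\frac{d_1e_1(7-21\epsilon+12\epsilon^2)\Theta}{3(1+\epsilon)d_3t_4}.$$

Adding all terms,

$$A_n=-S\Big[\frac8{9\epsilon}+\frac{28}{27}+\Big(\frac{523}{405}+\frac{16}5\zeta_3\Big)\epsilon+\dots\Big],\qquad A_g=-S\Big[\frac8{9\epsilon^2}-\frac{26}{27\epsilon}+\frac{427}{162}+\dots\Big].$$

**Renormalization:** We add $\gamma_{Gq}^{(1)}/\epsilon$ times the bare one-loop quark matrix elements. This makes $L_G^{(1)}$ finite. It leaves the poles $-C_F[2/(9\epsilon^2)+5/(54\epsilon)]$ in $T_G^{(1)}$, which reproduce the known $k_G^{(1)}=-\frac5{27}C_F$. Subtracting them, we obtain

$$T_G^{(1)}=\tfrac{311}{648}C_F+O(\epsilon),\qquad L_G^{(1)}=C_F\Big[-\tfrac29+\epsilon\big(\tfrac85\zeta_3-\tfrac29\zeta_2-\tfrac{199}{270}\big)\Big]+O(\epsilon^2).$$

The value $-\frac29C_F$ agrees with (10).

**Three loops:** For $N=2$, eq. (5) gives $R^{(0)}=1/e_1$ and $R^{(1)}=d_3\gamma^{(1)}/(2e_1^2e_2)$. The bare two-loop vacuum polarization is $C_F(1/4\epsilon+55/24-2\zeta_3)(M^2/P^2)^{2\epsilon}$. Eqs. (7) and (12) then yield

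$$T_q^{(1)}=C_F\big(\tfrac{425}{324}-2\zeta_3\big),\quad X_q^{(1)}=C_F\big(\tfrac{2777}{810}-\tfrac{18}5\zeta_3\big),\quad X_G^{(1)}=C_F\big(\tfrac85\zeta_3-\tfrac{3683}{3240}\big).$$

At $\epsilon=0$ we have $\chi=0$ and $r^{(1)}=3C_F-\frac32\gamma^{(1)}$, so $R^{(2)}=\frac34\gamma^{(2)}+\frac98C_F\gamma^{(1)}$. Eq. (11) reduces to

$$L^{(2)}=k^{(2)}+C_F\gamma^{(1)}\begin{pmatrix}2\zeta_3-209/324\\-257/648\end{pmatrix}+\frac{\gamma^{(2)}}{36}\begin{pmatrix}1\\0\end{pmatrix}+b_0X^{(1)},$$

where only the upper entries are kept in the nonsinglet channel. The anomalous dimensions are

$$\gamma^{(1)}_{qq}=-\gamma^{(1)}_{Gq}=\tfrac{16}9,\qquad\gamma^{(1)}_{GG}=-\gamma^{(1)}_{qG}=\tfrac13n_f,$$

$$\gamma^{(2)}_{\rm NS}=\tfrac{2936}{243}-\tfrac{64}{81}n_f,\qquad\gamma^{(2)}_{qq}=-\gamma^{(2)}_{Gq}=\tfrac{2936}{243}-\tfrac{104}{81}n_f.$$

Eqs. (3.1) and (3.3) of [16] read, in our normalization,

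$$k^{(2)}_{\rm NS}=5.43595-0.09191n_f,\quad k^{(2)}_\Sigma=5.43595+0.11866n_f,\quad k^{(2)}_G=-1.96373-0.32236n_f.$$

With $\bar a=\alpha_s(P^2)/\pi$, the momenta at $M=P$, divided by the lowest order quark momentum, are

$$\begin{aligned}3L_{\rm NS}&=1+\tfrac{13}9\bar a+(2.5113+0.2143\,n_f)\,\bar a^2,\\3L_\Sigma&=1+\tfrac{13}9\bar a+(2.5113+0.4941\,n_f)\,\bar a^2,\\3L_G&=-\tfrac49\bar a-(0.5256+0.6094\,n_f)\,\bar a^2.\end{aligned}\tag{13}$$

These results have the following features.

- The last two lines add up to the three-loop Adler function, $1+\bar a+(1.9857-0.1153n_f)\bar a^2$, as (7) requires. This checks the conserved combination only. Its division between quarks and gluons, and the nonsinglet term, are new at order $\bar a^2$.
- For $n_f=3$ and $\alpha_s=0.3$, the quark momentum exceeds the massless QED value used in [1,2] by 14% at NLO and by a further 4% at NNLO.
- The $\overline{\rm MS}$ gluon momentum at $M=P$ is negative, whereas the leading logarithmic boundary condition [2] sets it to zero. At order $a$ it turns positive at $M^2=\sqrt e\,P^2$.

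For $N>2$ we have left (11) in terms of its published ingredients. Quark masses and corrections in powers of $\Lambda^2/P^2$, which the mass parameter of [1] was meant to model, lie outside our treatment. Where they can be neglected, the partonic structure of $\gamma_L^*$ is now fixed through NNLO by $\alpha_s$ alone.
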